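\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,tikz,url,hyperref,cleveref,mathtools}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\WE}{\mathrm{W}(\mathrm{E}_6)}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bs}{\backslash}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ssm}{\smallsetminus}

\title[Rigidity of the moduli of cubic surfaces]{The Clebsch cubic and automorphisms of the moduli space of smooth cubic surfaces}
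\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calC$ be the moduli orbifold of smooth complex cubic surfaces. We give an elementary proof of the theorem of Baldi--Farb--Javanpeykar--Stover that the identity is the only biholomorphic automorphism of $\calC$. It uses one pencil of symmetric cubics and Cartan's uniqueness theorem, and it needs neither the ball quotient model of $\calC$ nor any knowledge of the structure of $\pi_1(\calC)$. We also give an independent, computer-free proof of their theorem that the divisor subgroup of $\pi_1(\calC)$ is characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Let $\calC$ denote the complex analytic orbifold that parametrizes smooth cubic surfaces over $\bbC$. Baldi, Farb, Javanpeykar and Stover \cite{BFJS} recently proved two rigidity theorems about $\calC$, one geometric and one group-theoretic. The purpose of this paper is to give a short proof of each. The geometric theorem is the following.

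\begin{thm}[\cite{BFJS}]\label{thm:main}
Every biholomorphic automorphism of the orbifold $\calC$ is trivial.
\end{thm}

The meaning of ``automorphism'' is recalled in \Cref{ssec:Orb}. The proof in \cite{BFJS} starts from the theorem of Allcock--Carlson--Toledo \cite{ACT} that
\[
\calC\cong \Gamma\bs(\bbB^4\ssm\calH),\qquad \Gamma\coloneqq\PU(4,1)(\calE),
\]
where $\calE$ is the ring of Eisenstein integers and $\calH$ is an arrangement of hyperplanes in the ball $\bbB^4$. This gives an exact sequence
\begin{equation}\label{eq:exact}
1\lra K\lra\pi_1(\calC)\stackrel{\rho}{\lra}\Gamma\lra1
\end{equation}
for the orbifold fundamental group, whose kernel $K=\pi_1(\bbB^4\ssm\calH)$ is called the \emph{divisor subgroup}. The group-theoretic theorem concerns this kernel.

\begin{thm}[\cite{BFJS}]\label{thm:char}
Every automorphism of $\pi_1(\calC)$ maps $K$ onto itself.
\end{thm}

In \cite{BFJS}, \Cref{thm:char} is derived from the connectedness of $\calH$, a Magma enumeration of the surjections from an Artin group onto $\WE$, and an analysis of torsion in $\Gamma$ by reduction modulo $\sqrt{-3}$. It is then used to extend automorphisms of $\calC$ to $\Gamma\bs\bbB^4$, and \Cref{thm:main} follows because $\Gamma$ is a maximal lattice.

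Our proof of \Cref{thm:main} uses none of this. An automorphism of $\calC$ preserves isotropy groups, so it preserves the curve of cubic surfaces with automorphism group $\frS_4$ or $\frS_5$. This curve is the pencil
\[
tx_0^3+x_1^3+x_2^3+x_3^3+x_4^3=x_0+x_1+x_2+x_3+x_4=0,\qquad t\neq0,\tfrac1{16},\tfrac14,\infty,
\]
and the group $\frS_5$ occurs only for the Clebsch cubic $t=1$. No nontrivial M\"obius transformation fixes $1$ and permutes the four punctures, so the curve is fixed pointwise. In an orbifold chart at the Clebsch cubic the curve has five branches, and they span the tangent space. Cartan's uniqueness theorem now shows that the automorphism is trivial.

Our proof of \Cref{thm:char} is separate. It keeps the ball quotient and Libgober's generators for $\pi_1(\calC)$, and replaces the three ingredients listed above by a count of the eigenlines of three commuting $5\times5$ matrices.

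\begin{rem}[Earlier work]
The idea of exploiting isotropy groups is due to McMullen. His alternative argument for \Cref{thm:main}, sketched in \cite[Rems.~1.4 and 5.1]{BFJS}, runs the ball quotient proof with the Eckardt divisor in place of the nodal divisor. The facts about cubic surfaces in \Cref{sec:Sylvester} are classical, going back to Sylvester and Segre (see \cite[\S\S9.4--9.5]{Dolgachev} and \cite[Thm.~6.1]{DD}); we include their short proofs. The Clebsch cubic and Sylvester's normal form also underlie the new presentation of $\pi_1(\calC)$ by Allcock--Basak--Looijenga \cite{ABL}. In \Cref{sec:CharProof}, the reduction to sixth powers of meridians and the exclusion of parabolic elements follow \cite{BFJS}. Comparing eigenspaces of commuting conjugate elements is a familiar tactic for low-dimensional representations of braid groups and mapping class groups \cite{Formanek,FH}.
\end{rem}

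\subsubsection*{Organization of the paper}
\Cref{sec:Prelims} recalls the orbifold structure of $\calC$ and Cartan's theorem, and \Cref{sec:Sylvester} describes the pencil above. These are combined in \Cref{sec:MainProof} to prove \Cref{thm:main}. \Cref{sec:CharProof} proves \Cref{thm:char} and can be read on its own.

\section{$\calC$ as a quotient of the space of six points in the plane}\label{sec:Prelims}

This section fixes notation and shows that an automorphism of the universal cover of $\calC$ is determined by its value and derivative at one point.

\subsection{Marked cubic surfaces}\label{ssec:Marked}

We recall some standard facts; see \cite[Chs.~8--9]{Dolgachev}. A smooth cubic surface $S$ is anticanonically embedded, so isomorphisms between such surfaces are projective. A \emph{marking} of $S$ is an ordered set of six disjoint lines on it. Contracting these lines gives six points of $\bbP^2$ in general position, which can be normalized uniquely as
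\[
[1:0:0],\quad[0:1:0],\quad[0:0:1],\quad[1:1:1],\quad[1:z_1:z_2],\quad[1:z_3:z_4].
\]
No three of the points are collinear, so $z_j\neq0,1$. In this way the moduli space $M$ of marked smooth cubic surfaces is a connected open subset
\begin{equation}\label{eq:M}
M\subset(\bbC\ssm\{0,1\})^4.
\end{equation}
An automorphism of $S$ that preserves a marking is trivial. A holomorphic family of smooth cubic surfaces can be marked locally on its base, and a marking defines a holomorphic map from the base to $M$. The group $\WE$ acts on $M$ by changing the marking, and $\calC$ is the orbifold $\WE\bs M$. By \cite[Thm.~2.20]{ACT}, this is the orbifold structure used in \cite{BFJS}.

\subsection{Orbifold automorphisms}\label{ssec:Orb}

Let $Y$ be the universal cover of $M$, so that $\calC=\pi_1(\calC)\bs Y$. The stabilizer in $\pi_1(\calC)$ of a point lying over $S$ is isomorphic to $\Aut(S)$. An \emph{automorphism} of $\calC$ is represented by a biholomorphism $F:Y\to Y$ that normalizes $\pi_1(\calC)$, and it is \emph{trivial} if $F\in\pi_1(\calC)$. Such an $F$ induces a bijection $f$ of the set of isomorphism classes of smooth cubic surfaces. Since $F$ conjugates the stabilizer of $y$ to that of $F(y)$, we have
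\begin{equation}\label{eq:isotropy}
\Aut(f(S))\cong\Aut(S)\quad\text{for all }S.
\end{equation}

\subsection{Cartan's uniqueness theorem}

The following is H.~Cartan's theorem on bounded domains \cite[Ch.~5]{Narasimhan}, whose usual proof applies to $Y$.

\begin{lem}\label{lem:Cartan}
If a holomorphic map $F:Y\to Y$ satisfies $F(y)=y$ and $dF_y=\Id$ for some $y\in Y$, then $F=\Id$.
\end{lem}

\begin{proof}
The unit disk covers $\bbC\ssm\{0,1\}$ and $Y$ is simply connected. Hence the inclusion \eqref{eq:M} lifts to a bounded local biholomorphism $P:Y\to\bbC^4$. Translate $P$ so that $P(y)=0$, and use $u=P$ as a coordinate on a ball about $y$. If $F\neq\Id$, then $F(u)=u+Q(u)+\cdots$, where $Q\ne0$ is homogeneous of degree at least two and the omitted terms have higher degree. The Taylor series of $P\circ F^n$ is then $u+nQ(u)+\cdots$. But the maps $P\circ F^n$ are defined on the whole ball and are bounded independently of $n$. This contradicts the Cauchy estimates for large $n$.
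\end{proof}

\section{Some properties of the Sylvester family}\label{sec:Sylvester}

In this section we describe orbifold charts for $\calC$ along the curve of cubics with automorphism group $\frS_4$ or $\frS_5$. Let $H\subset\bbC^5$ be the hyperplane $x_0+\dots+x_4=0$. For $a=[a_0:\dots:a_4]\in\bbP^4$, let $S_a\subset\bbP(H)$ be the surface
\[
a_0x_0^3+a_1x_1^3+a_2x_2^3+a_3x_3^3+a_4x_4^3=0.
\]
Let $U\subset\bbP^4$ be the open set where every $a_i$ is nonzero and $S_a$ is smooth. The group $\frS_5$ acts on this family by permuting indices.

\subsection{Sylvester charts}

\begin{prop}[Sylvester]\label{prop:Sylvester}
For $a,b\in U$, the isomorphisms $S_a\to S_b$ are exactly the coordinate permutations that take $a$ to $b$.
\end{prop}

\begin{proof}
The polar quadric of $S_a$ at a nonzero $v\in H$ is $\sum a_iv_ix_i^2$, restricted to $H$. Any four of the $x_i$ are independent on $H$. So if $v$ has $m$ nonzero coordinates, this quadric has rank $m$ when $m\le4$, and rank at least $3$ when $m=5$. The points whose polar quadric has rank at most $2$ are therefore the ten points $[e_i-e_j]$.

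View these points as the edges of the complete graph on five vertices. Six of them are coplanar exactly when they form a disconnected graph on the five vertices, that is, when they all avoid one vertex. Thus the planes $x_i=0$ are the only planes containing six of the ten points, and an isomorphism $S_a\to S_b$ must permute them. After composing with a permutation, we may assume that it multiplies each $x_i$ by a constant. These constants are equal, because $\sum x_i=0$ is the only linear relation among the $x_i$. So the isomorphism is the identity of $\bbP(H)$. Finally $a=b$, because the $x_i^3$ are linearly independent on $H$: differentiating a relation $\sum d_ix_i^3=0$ along $e_i-e_j$ gives $d_ix_i^2=d_jx_j^2$, so $d_i=0$.
\end{proof}

It follows that $U$ provides orbifold charts for $\calC$, in the following sense.

\begin{lem}\label{lem:chart}
Let $a\in U$, and let $y\in Y$ lie over $S_a$. There is a biholomorphism $c$ from a neighborhood of $a$ onto a neighborhood of $y$ such that $c(a)=y$ and $c(b)$ lies over $S_b$ for all $b$. Under $c$, each permutation fixing $a$ corresponds to an element of $\pi_1(\calC)$ fixing $y$.
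\end{lem}

\begin{proof}
Let $N$ be a small ball about $a$ that is invariant under the stabilizer of $a$ in $\frS_5$ and disjoint from its other translates. The marking of $S_a$ given by $y$ extends over $N$. The resulting map $N\to M$ lifts to a holomorphic map $c:N\to Y$ with $c(a)=y$. A permutation $\sigma$ fixing $a$ acts on the family over $N$, and changes the marking by an element $w_\sigma\in\WE$ that is constant on $N$. This gives the last assertion.

If $c(b)=c(b')$, then some isomorphism $S_b\to S_{b'}$ respects the markings. It is a permutation $\sigma$ by \Cref{prop:Sylvester}, and $\sigma$ fixes $a$ by the choice of $N$. Then $w_\sigma=1$, so $\sigma$ preserves the marking of $S_a$ and is trivial. Hence $c$ is injective. Since $\dim U=\dim Y=4$, it is a biholomorphism onto an open set.
\end{proof}

\subsection{The symmetric pencil}

Let $\Sigma$ be the set of isomorphism classes of smooth cubic surfaces whose automorphism group is isomorphic to $\frS_4$ or $\frS_5$. Let $\ell_i(t)\in\bbP^4$ be the point with $i$th coordinate $t$ and all other coordinates $1$, and set
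\[
A\coloneqq\bbC\ssm\{0,\tfrac1{16},\tfrac14\}.
\]

\begin{prop}\label{prop:pencil}
The point $\ell_0(t)$ lies in $U$ if and only if $t\in A$. The map $t\mapsto S_{\ell_0(t)}$ is a bijection $A\to\Sigma$, and the automorphism group is $\frS_5$ only for $t=1$.
\end{prop}

\begin{proof}
For $t\neq0$, the singular points of $S_{\ell_0(t)}$ are the points of $\bbP(H)$ where $tx_0^2=x_1^2=\dots=x_4^2$. The common value cannot be zero, so we may scale it to $1$. Then $x_1,\dots,x_4\in\{\pm1\}$ and $x_0\in\{0,\pm2,\pm4\}$. So there is a singular point exactly when $t=\frac14$ or $t=\frac1{16}$. By \Cref{prop:Sylvester}, the surfaces with $t\in A$ are pairwise nonisomorphic, with automorphism group $\frS_5$ for $t=1$ and $\frS_4$ otherwise.

Conversely, let $S\in\Sigma$. Then $\frS_4$ acts faithfully on the four-dimensional space $H^0(S,-K_S)$. Let $V<\frS_4$ be the normal Klein four-group. An irreducible representation of $\frS_4$ that is nontrivial on $V$ has dimension three and restricts to the sum of the three nontrivial characters of $V$. So there are coordinates $w,x,y,z$ in which $V$ fixes $w$ and changes the signs of pairs of $x,y,z$. Every character of $\frS_4$ is trivial on $V$, so the equation of $S$ is $V$-invariant. It is therefore a linear combination of
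\[
w^3,\quad wx^2,\quad wy^2,\quad wz^2,\quad xyz.
\]
The monomials $wx^2$, $wy^2$, $wz^2$ all occur, since otherwise a coordinate point is singular. The monomial $xyz$ occurs, since $S$ is irreducible. After rescaling the variables, the equation becomes
\[
\alpha w^3+12w(x^2+y^2+z^2)+24xyz=0.
\]
Let $x_1,\dots,x_4$ be the four forms $w\pm x\pm y\pm z$ with an even number of minus signs, and let $x_0=-4w$. Then $\sum x_i=0$, and the equation reads $tx_0^3+x_1^3+\dots+x_4^3=0$ with $t=(4-\alpha)/64$. If $t=0$, then $S$ is the Fermat cubic and $\Aut(S)$ contains $(\bbZ/3\bbZ)^3$, which is impossible for $S\in\Sigma$. Hence $t\in A$.
\end{proof}

\section{Proof of \Cref{thm:main}}\label{sec:MainProof}

Let $F:Y\to Y$ represent an automorphism of $\calC$, and let $f$ be the induced bijection on isomorphism classes. By \eqref{eq:isotropy}, $f$ preserves $\Sigma$. By \Cref{prop:pencil}, it induces a bijection $g:A\to A$ with $g(1)=1$. Propositions~\ref{prop:Sylvester} and~\ref{prop:pencil} also show that the points $b\in U$ with $S_b\in\Sigma$ form the union of the five punctured lines $L_i\coloneqq\ell_i(A)$. The proof has three steps.

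\medskip
\noindent\textbf{Step 1.} The map $g$ is holomorphic.

\smallskip
\noindent\textbf{Proof.} Fix $t\in A$. In the charts of \Cref{lem:chart}, $F$ becomes a biholomorphism $G$ from a neighborhood of $\ell_0(t)$ in $U$ to a neighborhood of $\ell_0(g(t))$, with $S_{G(b)}\cong f(S_b)$. Thus $G$ maps a small disk about $\ell_0(t)$ in $L_0$ into $L_0\cup\dots\cup L_4$, and hence into a single $L_i$. So $G(\ell_0(s))=\ell_i(g(s))$ for all $s$ near $t$, and $g$ is holomorphic there.

\medskip
\noindent\textbf{Step 2.} The map $g$ is the identity.

\smallskip
\noindent\textbf{Proof.} An injective holomorphic function has no essential singularity. So $g$ extends to a M\"obius transformation that fixes $1$ and permutes $\{\infty,0,\frac1{16},\frac14\}$. In the coordinate $1/(1-t)$ it is an affine map permuting
\[
\left\{0,\ 1,\ \tfrac{16}{15},\ \tfrac43\right\}.
\]
Such a map has real coefficients, so it either preserves or reverses the order of these four numbers. If it reversed the order, it would be $s\mapsto\frac43-s$, which sends $1$ to $\frac13$. Hence it preserves the order and is the identity.

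\medskip
\noindent\textbf{Step 3.} The map $F$ lies in $\pi_1(\calC)$.

\smallskip
\noindent\textbf{Proof.} Let $o=[1:1:1:1:1]$, and let $y\in Y$ lie over the Clebsch cubic $S_o$. Since $g(1)=1$, we may compose $F$ with an element of $\pi_1(\calC)$ and assume that $F(y)=y$. In the chart at $y$ from \Cref{lem:chart}, $F$ becomes a germ of biholomorphism $G$ of $(U,o)$. As in Step 1, $G$ permutes the germs at $o$ of the five lines $L_i$. The group $\frS_5$ fixes $o$ and realizes every permutation of these lines. So, after composing $F$ with a further element of $\pi_1(\calC)$ fixing $y$, we may assume that $G$ preserves each of the five germs.

Neither composition changes $f$. By Step 2, we get $G(\ell_i(t))=\ell_i(g(t))=\ell_i(t)$ for all $i$ and all $t$ near $1$. The vectors $\ell_i'(1)$ are the images of $e_0,\dots,e_4$ in
\[
T_oU=\bbC^5/\bbC(1,1,1,1,1),
\]
so they span it. Therefore $dF_y=\Id$, and $F=\Id$ by \Cref{lem:Cartan}. This proves Step 3, and with it \Cref{thm:main}. \qed

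\section{The proof of \Cref{thm:char}}\label{sec:CharProof}

\subsection{The lattice and the meridians}

Let $\calE=\bbZ[e^{2\pi i/3}]$, and let $k$ be its field of fractions. Give $\calE^5$ the hermitian form $-|z_0|^2+|z_1|^2+\dots+|z_4|^2$. Then $\bbB^4$ is the space of negative lines in $\bbC^5$, and $\Gamma$ is the isometry group of $\calE^5$ modulo the six units of $\calE$. The arrangement $\calH$ is the locally finite union of the hyperplanes orthogonal to the vectors of norm one. Let $D$ be its image in $\Gamma\bs\bbB^4$. A \emph{meridian} is an element of $\pi_1(\calC)$ represented by a small positive loop around a general point of $D$, joined to the base point. We use two published results.

\begin{thm}[Allcock--Carlson--Toledo {\cite[Thms.~2.14, 2.20 and \S7]{ACT}}]\label{thm:ACT}
The orbifold $\calC$ is isomorphic to $\Gamma\bs(\bbB^4\ssm\calH)$, and $\Gamma$ permutes the hyperplanes of $\calH$ transitively.
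\end{thm}

\begin{thm}[Libgober \cite{Libgober}; see also \cite{Looijenga} and {\cite[\S7]{ACT}}]\label{thm:Libgober}
The group $\pi_1(\calC)$ is generated by meridians $\tau_1,\dots,\tau_6$ that satisfy the Artin relations of the diagram in \Cref{fig:E6}. In particular, $\tau_i$ and $\tau_j$ commute when $i$ and $j$ are not adjacent.
\end{thm}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (1,0)--(5,0);
\draw (3,0)--(3,-1);
\foreach \i in {1,...,5} {\fill (\i,0) circle (0.06) node[yshift=0.4cm] {$\tau_{\i}$};}
\fill (3,-1) circle (0.06) node[xshift=0.45cm] {$\tau_6$};
\draw (1,0) circle (0.17);
\draw (5,0) circle (0.17);
\draw (3,-1) circle (0.17);
\end{tikzpicture}
\caption{The $\mathrm{E}_6$ diagram. No two of the circled ends have a common neighbor.}\label{fig:E6}
\end{figure}

Since $D$ is irreducible, all meridians are conjugate. Since $\bbB^4$ is simply connected, $K$ is generated by loops around the hyperplanes of $\calH$. A general point of a hyperplane has cyclic stabilizer of order six, consisting of the complex reflections that multiply its normal vector by a unit. So each of these loops projects to the sixth power of a meridian, and
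\begin{equation}\label{eq:K}
K\text{ is the normal closure of }\tau_1^6\text{ in }\pi_1(\calC).
\end{equation}

We need two elementary properties of $\Gamma$. First, $u\mapsto u^5$ permutes the units of $\calE$, so each element of $\Gamma$ has a unique representative of determinant one. We may thus identify $\Gamma$ with the matrix group $\SU(4,1)(\calE)$. Second, $\Gamma$ preserves no line in $\bbC^5$. Indeed, the only line preserved by all signed permutations of $z_1,\dots,z_4$ is $\bbC e_0$, and it is moved by the reflection in the norm one vector $(1,1,1,0,0)$.

\subsection{Three commuting matrices}

Let $\psi:\pi_1(\calC)\to\Gamma$ be any surjection, and set $T_i\coloneqq\psi(\tau_i)$. We will show that $T_1^6=\Id$. The matrices $T_1,T_5,T_6$ commute and are conjugate. For $i\in\{1,5,6\}$, say that a line in $\bbC^5$ \emph{belongs to} $T_i$ if it is preserved by the centralizer of $T_i$ in $\Gamma$. For example, the eigenline of a simple eigenvalue of $T_i$ belongs to $T_i$. Here \emph{simple} means of algebraic multiplicity one.

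\medskip
\noindent\textbf{Step 1.} No line belongs to two of $T_1,T_5,T_6$.

\smallskip
\noindent\textbf{Proof.} Given two ends of the diagram, each of the six generators commutes with at least one of them. A line belonging to both would therefore be preserved by $\Gamma$.

\medskip
\noindent\textbf{Step 2.} The matrix $T_1$ has at most one simple eigenvalue.

\smallskip
\noindent\textbf{Proof.} If it has $m$ of them, then Step 1 shows that $T_1,T_5,T_6$ give $3m$ distinct eigenlines. Each of these is a common eigenline of the three matrices, and is the only line on which one of them acts by a certain scalar. So the $3m$ lines have distinct triples of eigenvalues and are linearly independent. Hence $3m\le5$.

\medskip
\noindent\textbf{Step 3.} All eigenvalues of $T_1$ lie in $k$.

\smallskip
\noindent\textbf{Proof.} Let $\mu\notin k$ be an eigenvalue. Its conjugates over $k$ are eigenvalues of the same multiplicity, which is at least two by Step 2. So the common characteristic polynomial of $T_1$ and $T_5$ is
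\[
(x-\mu)^2(x-\mu')^2(x-\nu),\qquad \mu,\mu'\notin k,\quad\nu\in k.
\]
The $\nu$-eigenline of $T_1$ is defined over $k$ and is preserved by $T_5$. Thus $T_5$ acts on it by an element of $k$, which must be $\nu$. This line then belongs to both $T_1$ and $T_5$, contrary to Step 1.

\medskip
\noindent\textbf{Step 4.} We have $T_1^6=\Id$.

\smallskip
\noindent\textbf{Proof.} The eigenvalues of $T_1$ are algebraic integers in $k$ with product $1$, so they are units of $\calE$. Hence $T_1^6$ is unipotent. Suppose that it is nontrivial. Elliptic and loxodromic isometries of $\bbB^4$ are diagonalizable, so $T_1^6$ is parabolic and preserves exactly one isotropic line. By uniqueness, this line belongs to $T_1$, and in particular $T_5$ preserves it. It is therefore also the unique isotropic line preserved by the parabolic element $T_5^6$. So it belongs to $T_5$ as well, contrary to Step 1.

\medskip
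\noindent\textbf{Conclusion of the proof.} By Step 4 and \eqref{eq:K}, every surjection $\pi_1(\calC)\to\Gamma$ is trivial on $K$. Let $\phi$ be an automorphism of $\pi_1(\calC)$, and let $\rho$ be as in \eqref{eq:exact}. Taking $\psi=\rho\circ\phi$ and $\psi=\rho\circ\phi^{-1}$ gives $\phi(K)\le K$ and $\phi^{-1}(K)\le K$. Hence $\phi(K)=K$. \qed

\end{document}
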